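\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\mum}{\boldsymbol\mu_{m^\infty}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Roots of unity in iterated extensions]{A short proof of the Hamblen--Jones theorem on roots of unity in iterated extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be the field generated by the backward orbit of a non-exceptional point under a rational function. For three families of rational functions, Hamblen and Jones proved that adjoining all $m$-power roots of unity to $L$ gives a finite extension, using a separate argument for each family. We give one short proof for all three. It lifts the backward orbit to the multiplicative group or to an elliptic curve, and then bounds the exponent of a Galois group in place of the degree of an extension. The proof applies unchanged to quotients of these maps under semiconjugacy. We also show that for flexible Latt\`es maps the roots of unity already lie in $L$.
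\end{abstract}

\maketitle

\section{Introduction}

The iterated preimages of a point under a rational function generate an extension of the ground field that is usually hard to describe. One way to get information about it is to find a familiar subfield, and cyclotomic subfields are especially useful, since their Galois groups and their ramification are completely understood. Such subfields appear in the work of Pink \cite{pink} on quadratic polynomials, and in that of Ahmad, Benedetto, Cain, Carroll, and Fang \cite{basilica} on $x^2-1$.

Fix a field $K$ with algebraic closure $\Kbar$, a map $\phi \in K(x)$ of degree $d \geq 2$, and a point $b \in \PP^1(K)$. Writing $\phi^n$ for the $n$th iterate, put
$$
\phi^{-\infty}(b) = \bigcup_{n \geq 0} \phi^{-n}(b) \subseteq \PP^1(\Kbar), \qquad L = K(\phi^{-\infty}(b)).
$$
We call $b$ \textit{non-exceptional} when $\phi^{-\infty}(b)$ is infinite. For an integer $m \geq 2$, let $\mum \subseteq \Kbar^\times$ be the group of roots of unity of order dividing a power of $m$. Hamblen and Jones \cite[Question 1.1]{HJ} raised the following problem.

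\begin{question} \label{quest}
When does a finite extension of $L$ contain $K(\mum)$? Equivalently, when is $L(\mum)/L$ finite?
\end{question}

The purpose of this note is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.2]{HJ}}] \label{main}
Assume that the characteristic of $K$ does not divide $d$, and that $b$ is non-exceptional. Then $L(\mum)/L$ is finite in each of the following cases:
\begin{enumerate}
\item some M\"obius conjugate of $\phi$ over $\Kbar$ lies in $\Kbar(x^m)$ and has $0$ and $\infty$ as periodic points;
\item $m \mid d$, and some M\"obius conjugate of $\phi$ over $\Kbar$ is the Chebyshev polynomial $T_d$;
\item $m \mid d$, and $\phi$ is a flexible Latt\`es map.
\end{enumerate}
\end{theorem}

Each of these hypotheses provides a \textit{lift} of $\phi$, by which we mean a commutative diagram
\begin{equation} \label{lift}
\begin{tikzcd}
X \arrow[r, "\psi"] \arrow[d, "\pi"'] & X \arrow[d, "\pi"] \\
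\PP^1 \arrow[r, "\phi"] & \PP^1
\end{tikzcd}
\end{equation}
of non-constant morphisms of smooth projective curves over $\Kbar$. A conjugacy is a lift with $\deg \pi = 1$. The polynomial $T_d$ is defined by $T_d(x + x^{-1}) = x^d + x^{-d}$. A flexible Latt\`es map is one having a lift in which $X$ is an elliptic curve, $\pi$ has degree $2$ and satisfies $\pi(-P) = \pi(P)$, and $\psi(P) = [e]P + Q$ for an integer $e \geq 2$ and a point $Q \in X(\Kbar)$; its degree is $e^2$. Our proof makes no use of the form of $\pi$, so it gives the following at no extra cost.

\begin{theorem} \label{general}
Assume that the characteristic of $K$ does not divide $m$, and that $b$ is non-exceptional. Then $L(\mum)/L$ is finite whenever $\phi$ has a lift of one of two types:
\begin{enumerate}
\item[(a)] $X = \PP^1$, $\psi \in \Kbar(x^m)$, and $0$ and $\infty$ are periodic under $\psi$;
\item[(b)] $X$ is an elliptic curve, and $\psi(P) = [e]P + Q$, where $Q \in X(\Kbar)$ and every prime factor of $m$ divides $e$.
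\end{enumerate}
\end{theorem}

The proof has two steps. First, the points of $X$ above $\phi^{-\infty}(b)$ generate a subgroup of $\Kbar^\times$, or of the elliptic curve, that contains all the $m$-power torsion. Second, an automorphism $\sigma$ that fixes $L$ and $\pi$ can only permute these points within the fibers of $\pi$. Hence $\sigma^{(\deg \pi)!}$ fixes all of them, and so fixes $\mum$. This suffices, because a subgroup of $\Aut(\mum)$ of finite exponent is finite.

The ideas in the first step are not new. For type (a) we use the $m$-divisible group of quotients from \cite[Theorem 2.1]{HJ}, which builds on \cite[Lemma 1.4]{basilica}. We avoid the computation of orbits and signs in \cite{HJ} by factoring in the variable $x^m$, as Benedetto, Ghioca, Juul, and Tucker do for $x^2+c$ \cite[Proposition 2.1]{BGJT}. For type (b) we subtract preimages, and later apply the Weil pairing, as in \cite[Theorem 2.7]{HJ}.

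The main simplification is the second step. In \cite{HJ}, the passage from $X$ to $\PP^1$ is made by a change of coordinates in case (1), by an identity for $x + x^{-1}$ and a tower of quadratic extensions in case (2), and in case (3) by choosing generators for the torsion, bounding degrees at each finite level, and passing to the limit. One paragraph now replaces all of these. That extensions of bounded degree generate a field whose Galois group has finite exponent is a standard observation (compare \cite{CZ, GG}); our contribution is to apply it to Question \ref{quest}.

Other recent work on this question concerns a transcendental basepoint. Adams and Hyde \cite{AH} determine the constant field for unicritical polynomials, using the branch cycle lemma and the structure of the iterated monodromy group. Peng \cite{peng} studies constant fields of post-critically finite maps, and carries the degree estimate of \cite{HJ} over to arbitrary Latt\`es maps.

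Theorem \ref{general} has the following consequence for the upper ramification filtration, which contains \cite[Theorem 1.3]{HJ}.

\begin{corollary} \label{ram}
Under the hypotheses of Theorem \ref{general}, suppose that $K$ is a finite extension of $\Q_p$ and $p \mid m$. Then $\Gal(L/K)^u$ is infinite for every $u > 0$.
\end{corollary}

The results of \cite{HJ} on arithmetically profinite extensions are independent of Theorem \ref{main}, and we do not discuss them.

The note is organized as follows. Subsections \ref{torsion} and \ref{descent} contain the entire proof of Theorems \ref{main} and \ref{general}. Subsection \ref{sharp} gives sharper statements for Chebyshev and Latt\`es maps, and Section \ref{ramification} proves Corollary \ref{ram}.

\section{Roots of unity from lifted backward orbits} \label{unity}

Throughout this section, $m$ is not divisible by the characteristic of $K$, and \eqref{lift} is a lift of type (a) or (b). Let $A \subseteq X(\Kbar)$ be the group $\Kbar^\times$ in type (a), and the group $X(\Kbar)$ in type (b). Write $A[m^\infty]$ for the subgroup of elements killed by a power of $m$.

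The only outside result needed in this section is the existence of the Weil pairing \cite[Proposition III.8.1 and Corollary III.8.1.1]{AEC}. If $X$ is an elliptic curve over a field $F$, and $n$ is not divisible by the characteristic, then there is a surjective bilinear map $w_n \colon X[n] \times X[n] \to \bmu_n$ with
\begin{equation} \label{weil}
\sigma\bigl(w_n(T,T')\bigr) = w_n(\sigma T, \sigma T') \qquad \text{for all } \sigma \in \Aut(\overline{F}/F).
\end{equation}
(For imperfect $F$, apply the cited results over the perfect closure.) We work with automorphisms of the algebraic closure throughout, so $L/K$ need not be separable.

\subsection{Torsion points from preimages} \label{torsion}

\begin{lemma} \label{generate}
Let $S \subseteq X(\Kbar)$ satisfy $\psi^{-1}(S) \subseteq S$ and $S \cap A \neq \emptyset$. Then the subgroup of $A$ generated by $S \cap A$ contains $A[m^\infty]$.
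\end{lemma}

\begin{proof}
In type (a), replace $\psi$ by an iterate fixing $0$ and $\infty$, and then remove these two points from $S$. The hypotheses still hold. Write $\psi(x) = f(x^m)/g(x^m)$, with $f$ and $g$ coprime and $f$ monic of degree $k$. Since $0$ and $\infty$ are fixed, $f(0) = 0 \neq g(0)$ and $\deg g < k$. For $\alpha \in S$ we may therefore factor
$$
f(y) - \alpha g(y) = (y - \alpha_1^m) \cdots (y - \alpha_k^m)
$$
with $\alpha_i \in \Kbar$. Each $\alpha_i$ satisfies $\psi(\alpha_i) = \alpha$, and so lies in $S$. Setting $y = 0$, and dividing by the same identity for another point $\beta \in S$, gives
$$
\frac{\alpha}{\beta} = \left( \frac{\alpha_1}{\beta_1} \cdots \frac{\alpha_k}{\beta_k} \right)^m.
$$
Thus, in the group $R$ generated by quotients of elements of $S$, every element is an $m$th power. Also $\bmu_m \subseteq R$, because $\alpha_1$ and $\zeta\alpha_1$ both lie in $S$ when $\zeta^m = 1$. Hence $R$ contains all $m$th roots of each of its elements, and so $\mum \subseteq R$.

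In type (b), let $T \in A[m^\infty]$. Choose $n$ with $[e^n]T = O$, and choose $P \in \psi^{-n}(S)$. Then $\psi^n(P+T) = \psi^n(P)$, so $P + T$ and $P$ both lie in $S$. Their difference is $T$.
\end{proof}

\subsection{Descent to the projective line} \label{descent}

\begin{proof}[Proof of Theorem \ref{general}]
The set $S = \pi^{-1}(\phi^{-\infty}(b))$ is infinite, and $\psi^{-1}(S) \subseteq S$ by \eqref{lift}, so Lemma \ref{generate} applies to it. Choose a finite extension $L'$ of $L$ over which $\pi$ and, in type (b), the elliptic curve $X$ are defined. It is enough to show that $G = \Gal(L'(\mum)/L')$ is finite.

Let $\sigma \in \Aut(\Kbar/L')$, and put $N = (\deg \pi)!$. Since $\sigma$ commutes with $\pi$ and fixes each point of $\phi^{-\infty}(b)$, it permutes the fiber of $\pi$ above each such point. A fiber has at most $\deg \pi$ elements, so $\sigma^N$ fixes $S$ pointwise. By Lemma \ref{generate} it fixes $A[m^\infty]$ pointwise. It therefore fixes $\mum$ pointwise: in type (a) this is the same group, and in type (b) we use \eqref{weil}. Every element of $G$ extends to such a $\sigma$, so $G$ is a subgroup of
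$$
\Aut(\mum) = \prod_{\ell \mid m,\ \ell \text{ prime}} \Z_\ell^\times
$$
on which $x^N = 1$. This equation has at most $N$ solutions in each $\Z_\ell$, so $G$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In all three cases $m \mid d$, so the characteristic does not divide $m$. In case (1), the conjugacy is a lift of type (a). In case (2), write $\phi = \nu \circ T_d \circ \nu^{-1}$; then $\psi(x) = x^d$ and $\pi(x) = \nu(x + x^{-1})$ form a lift of type (a). In case (3) we have $m \mid e^2$, so the defining lift is of type (b). Now apply Theorem \ref{general}.
\end{proof}

\begin{remark}
In case (1) we have $N = 1$, so $G$ is trivial. Thus $\mum \subseteq K'L$ for any finite extension $K'/K$ over which the conjugacy is defined. This is the refinement of case (1) given in \cite[Corollary 2.3]{HJ}.
\end{remark}

\subsection{Sharper bounds for Chebyshev and Latt\`es maps} \label{sharp}

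Cases (2) and (3) also have refinements in \cite{HJ}, with explicit bounds on $[L(\mum):L]$. These are not needed for Theorem \ref{main}, but Lemma \ref{generate} recovers and improves them.

\begin{theorem} \label{sign}
Let $b$ be non-exceptional, and suppose that either
\begin{enumerate}
\item[(i)] the lift is of type (a), $\pi(x) = x + x^{-1}$, and $\psi$ lies in $K(x)$ and fixes $0$ and $\infty$; or
\item[(ii)] the lift is of type (b), the elliptic curve $X$ and the map $\pi$ are defined over $K$, $\deg \pi = 2$, and $\pi(-P) = \pi(P)$.
\end{enumerate}
Then $\pi(A[m^\infty]) \subseteq \PP^1(L)$. Moreover, $[L(\mum):L] \leq 2$ in case (i), and $\mum \subseteq L$ in case (ii).
\end{theorem}

\begin{proof}
Let $\iota \colon X \to X$ be inversion, so that the fibers of $\pi$ are the sets $\{P, \iota P\}$, and let $\sigma \in \Aut(\Kbar/L)$. We first check that $\psi$ commutes with $\iota$ and with $\sigma$. From \eqref{lift} we get $\pi\psi\iota = \pi\psi$, so $\psi\iota = \psi$ or $\psi\iota = \iota\psi$, as $X$ is irreducible. The former would give $\psi(\infty) = \psi(0)$ in (i) and $[2e] = 0$ in (ii), so the latter holds. In (ii) this means $Q = -Q$, so $Q$ is the only point above $\pi(Q) = \phi(\pi(O)) \in \PP^1(K)$, and $\sigma Q = Q$. Hence $\sigma\psi = \psi\sigma$ in both cases.

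Since $b$ is non-exceptional, there is $P \in A$ with $\pi(P) \in \phi^{-\infty}(b)$ and $\iota P \neq P$. Let $\tau$ be whichever of $\sigma$ and $\iota\sigma$ fixes $P$. If $\psi^n(P') = P$, then $\tau P' \in \{P', \iota P'\}$. But $\psi^n(\tau P') = P$, whereas $\psi^n(\iota P') = \iota P \neq P$, so $\tau P' = P'$. Applying Lemma \ref{generate} to the backward orbit of $P$ under $\psi$, we see that $\tau$ fixes $A[m^\infty]$ pointwise.

Thus $\sigma$ acts on $A[m^\infty]$ as the identity or as $\iota$. These torsion points are separable over $K$, so this proves the first assertion and the bound in (i). In (ii), bilinearity gives $w_n(-T,-T') = w_n(T,T')$, so $\sigma$ fixes $\mum$ by \eqref{weil}.
\end{proof}

When the characteristic does not divide $d$, every $b \in K$ is non-exceptional for $T_d$, and every $b \in \PP^1(K)$ is non-exceptional for a flexible Latt\`es map, because each point of $A$ has $d^n$ preimages under $\psi^n$. So case (i) with $\psi(x) = x^d$ gives \cite[Theorem 2.6]{HJ}, and case (ii) gives \cite[Theorem 2.7]{HJ} with the bound $8$ replaced by $1$.

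\begin{remark}
Suppose that $\phi = \eta \circ T_m$, where $\eta(x + x^{-1}) = h(x) + h(x)^{-1}$ for some $h \in K(x)$ fixing $0$ and $\infty$. The second remark after \cite[Theorem 2.6]{HJ} leaves open whether that theorem extends to such maps. For non-exceptional $b$ it does: apply case (i) with $\psi(x) = h(x^m)$.
\end{remark}

\begin{example}
In characteristic zero, the map $\pi(x) = x + x^{-1}$ makes
$$
\psi(x) = \frac{x^2(x^2+2)}{2x^2+1} \qquad \text{a lift of} \qquad \phi(x) = \frac{x^4+2}{2x^2+1}.
$$
Hence, for any non-exceptional $b$, the field $L$ contains $\zeta + \zeta^{-1}$ for all $\zeta \in \bmu_{2^\infty}$.

This map lies in none of the families of Theorem \ref{main}. Its critical points $0, \pm 1, \pm\sqrt{-2}, \infty$ are all simple, and the periodic ones are $1$ and $\infty$. It has no totally ramified point, which excludes (2), and it has a periodic critical point, which excludes (3). In case (1), the two distinguished periodic points are critical, so they would be $1$ and $\infty$, and $m$ would be $2$. This would force $\phi(2-x) = \phi(x)$, which fails at $x = -1$.
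\end{example}

\section{Consequences for higher ramification groups} \label{ramification}

Let $K$ be a finite extension of $\Q_p$ with maximal ideal $\mathfrak{p}$. Put $\Gamma = \Gal(\Kbar/K)$, and let $\chi \colon \Gamma \to \Z_p^\times$ be the cyclotomic character. We recall two properties of the reciprocity map $r \colon K^\times \to \Gamma^{\mathrm{ab}}$ from \cite[Sections 2.4, 3.1, and 4.1]{serreCF}. For each integer $n \geq 1$, the image of $\Gamma^n$ in $\Gamma^{\mathrm{ab}}$ is $r(1 + \mathfrak{p}^n)$. For each unit $a$, we have $\chi(r(a)) = N_{K/\Q_p}(a)^{-1}$.

\begin{proof}[Proof of Corollary \ref{ram}]
Choose an integer $n \geq u$. Then $\chi(\Gamma^u)$ contains the element $(1+p^n)^{-[K:\Q_p]}$, which has infinite order. On the other hand, if $H = \Gal(\Kbar/L)$, then $\chi(H)$ is finite by Theorem \ref{general}. Hence $\Gamma^u/(\Gamma^u \cap H)$ is infinite. This group is $\Gal(L/K)^u$, since the upper numbering is compatible with quotients \cite[Proposition IV.14]{serreLF}.
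\end{proof}

\end{document}
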